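\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GrL}{\mathrm{Gr}^{\mathcal L}}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Kbb}{\mathbb K}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Bb}{\mathbf B}
\newcommand{\tb}{\mathbf t}
\newcommand{\nb}{\mathbf n}
\newcommand{\mb}{\mathbf m}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
\newcommand{\zb}{\mathbf z}
\newcommand{\ob}{\mathbf 0}
\newcommand{\xib}{\boldsymbol\xi}
\newcommand{\alphab}{\boldsymbol\alpha}
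\newcommand{\betab}{\boldsymbol\beta}
\newcommand{\hc}{\check h}
\newcommand{\Xc}{\check X}
\newcommand{\Yc}{\check Y}
\newcommand{\Zc}{\check Z}

\title{CKP tau functions, transposition of partitions\\ and lattice recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arthamonov, Harnad and Hurtubise showed that the normalized lattice values of a
$\tau$-function of CKP type satisfy all the equations of the infinite Lagrangian
Grassmannian, and hence solve the Kashaev and Kenyon--Pemantle recurrences.
A short proof is given here, starting from the Schur function expansion.
The Lagrangian condition amounts to invariance under transposition of partitions.
On the lattice, transposition becomes a reflection which preserves the normalization
factor. Neither the big cell nor Fay's determinant formula is used. The nonvanishing
hypothesis of the original theorem is not needed, and is also shown to hold automatically.
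\end{abstract}

\section{Introduction}

The aim of this note is to simplify the passage from the CKP hierarchy \cite{DJKM} to its
lattice versions. By the work of Miwa \cite{Mi} and of Sato and Sato \cite{SaSa}, the
normalized values of a KP $\tau$-function on a lattice of translates obey the Pl\"ucker
relations. Arthamonov, Harnad and Hurtubise proved the symplectic counterpart
(\cite{AHH2}, Theorem 5.6; we use the numbering of the arXiv version): for a
$\tau$-function of CKP type, these values also obey the linear equations of the Lagrangian
Grassmannian. Extending \cite{AHH1}, they deduced solutions of Kashaev's recurrence
\cite{Ka} and of the hexahedron recurrence of Kenyon and Pemantle \cite{KePe1,KePe2}.

Their proof, the only one known to us, takes place on the big cell. It quotes four results:
the KP addition formulae, Fay's determinant formula (\cite{Shig}, Proposition 2), the
generalized Giambelli identity, and the invariance of the $\tau$-function under reversal
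of the even flows. These are combined with a comparison of nested big cells and with
three inductions. Since it divides by the $\tau$-function, it must assume that the
restriction to the odd flows is nonzero.

We replace the big cell by a symmetry. A solution $(\pi_\lambda)$ of the Pl\"ucker relations
is Lagrangian exactly when it is proportional to $(\pi_{\lambda^T})$, and for the lattice
values this property can be read off from their definition, at every base point at once.
The formulae of Fay and Giambelli, the three inductions and the nonvanishing hypothesis all
drop out. The other two quoted results are proved along the way.

Subsections \ref{sec:plucker} and \ref{sec:lagrange} give the definitions and the textbook
facts that are assumed. The results are stated in Subsections \ref{sec:evaluations} and
\ref{sec:recurrences}. Sections \ref{sec:transposition}--\ref{sec:reflection} contain the
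proof of the main theorem, and Section \ref{sec:applications} derives both recurrences
from one three-term relation.

\begin{remark}
The ingredients are known; our contribution is the way they are combined.
That transposition corresponds to the symplectic complement appears in \cite{Ru},
Proposition 2.7 (see also \cite{Kar}). Its fermionic form is the involution used for the
CKP reduction in \cite{JM,KvdL}. Lemma \ref{lem:addition} is due to \cite{SaSa}, and power
sums are used in its proof as in \cite{Shig}, Proposition 1. Lemma \ref{lem:nonzero} is the
formal version of \cite{SW}, Proposition 8.6. The identities of Subsection \ref{sec:cube} are
familiar for the minors of a symmetric matrix \cite{KePe2,BS,Le}. For a different reduction
from the discrete KP system to discrete CKP, see \cite{Do}.
\end{remark}

\subsection{Pl\"ucker relations and KP $\tau$-functions}
\label{sec:plucker}

For $i\in\Zbb$, let $i^*:=-i-1$. If $\lambda=(a_1,\dots,a_r|b_1,\dots,b_r)$ is a partition
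in Frobenius notation, the set $S(\lambda):=\{\lambda_i-i\}_{i\ge1}$ is obtained from the
negative integers by deleting $b_1^*,\dots,b_r^*$ and inserting $a_1,\dots,a_r$.
Transposition exchanges the $a$'s and $b$'s, so
\begin{equation}
i\in S(\lambda^T)\iff i^*\notin S(\lambda).
\label{eq:maya}
\end{equation}
Fix $N\ge1$. The map $\lambda\mapsto L(\lambda):=(\lambda_N-N,\dots,\lambda_1-1)$ identifies
partitions of length $\ell(\lambda)\le N$ with strictly increasing $N$-tuples of integers
$\ge-N$. Given a family $\pi=(\pi_\lambda)$ in a commutative $\Cbb$-algebra, let
$\tilde\pi_L$ be the skew-symmetric function of $N$ integers $L_a\ge-N$ with
$\tilde\pi_{L(\lambda)}=\pi_\lambda$. The \emph{Pl\"ucker relations} are
\begin{equation}
Q_{I,J}(\pi):=\sum_{j=1}^{N+1}(-1)^j\,\tilde\pi_{I_1,\dots,I_{N-1},J_j}\,
\tilde\pi_{J_1,\dots,\widehat{J_j},\dots,J_{N+1}}=0,
\label{eq:plucker}
\end{equation}
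for all $N$ and all $I_a,J_b\ge-N$. As in \cite{AHH2}, a point $w$ of the infinite
Grassmannian $\Gr$ is a nonzero complex solution $(\pi_\lambda(w))$, up to scale. Its
$\tau$-function is the formal series
\begin{equation}
\tau_w(\tb):=\sum_\lambda\pi_\lambda(w)\,s_\lambda(\tb),\qquad \tb=(t_1,t_2,\dots),
\end{equation}
where $s_\lambda$ is the Schur function written in terms of the power sums $p_j=jt_j$.
We give $t_j$ degree $j$ and all other variables degree $1$. The substitutions below
preserve degree, so they make sense for formal series.

For $\zb=(z_1,\dots,z_N)$, put
\[
[z]:=\Big(z,\frac{z^2}2,\frac{z^3}3,\dots\Big),\qquad [\zb]:=\sum_a[z_a],\qquad
V(\zb):=\prod_{a<b}(z_a-z_b),
\]
and let $\tilde\tb:=(t_1,-t_2,t_3,-t_4,\dots)$. From \cite{Mac}, Sections I.2 and I.3, we use
the algebraic independence of the first $N$ components of $[\zb]$, and the formulae
\begin{align}
V(\zb)\,s_\lambda([\zb])&=\det\big(z_a^{\lambda_b-b+N}\big)_{1\le a,b\le N}
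\quad\text{if }\ell(\lambda)\le N,\text{ and }0\text{ otherwise},
\label{eq:bialternant}\\
s_\lambda(\tilde\tb)&=s_{\lambda^T}(\tb),
\label{eq:schurT}\\
s_\lambda(t_1,0,0,\dots)&=t_1^{|\lambda|}\big/(\text{product of the hook lengths of }\lambda).
\label{eq:hook}
\end{align}
The only other result assumed is that, in finite dimensions and over any field, a nonzero
$N$-vector whose coordinates satisfy the Pl\"ucker relations is decomposable \cite{KL}.

\subsection{Lagrange relations and $\tau$-functions of CKP type}
\label{sec:lagrange}

Let $E_N$ have basis $e_{-N},\dots,e_{N-1}$ and symplectic form
$\omega(e_i,e_j)=(-1)^i\delta_{i^*,j}$. For a set $S$ of indices, let $e_S$ be the exterior
product of the $e_i$, $i\in S$, in decreasing order. Define
\begin{equation}
\Omega_N:=\sum_{i=0}^{N-1}(-1)^ie_i\wedge e_{i^*},\qquad
\phi_N(\pi):=\sum_{\lambda\subset(N^N)}\pi_\lambda\,e_{L(\lambda)}.
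\end{equation}
The \emph{Lagrange relations} are the linear equations
\begin{equation}
\Omega_N\wedge\phi_N(\pi)=0,\qquad N\ge1.
\label{eq:lagrange}
\end{equation}
They define the Lagrangian Grassmannian $\GrL\subset\Gr$, whose points give the
$\tau$-functions of CKP type. Its coordinate ring $\mathcal S(\GrL)$ is the polynomial ring
in indeterminates $\pi_\lambda$, modulo the ideal generated by (\ref{eq:plucker}) and
(\ref{eq:lagrange}).

\subsection{Lattice evaluations and the main theorem}
\label{sec:evaluations}

Let $\Ab$ be the free abelian group with basis $\{\alphab_i\}_{i\in\Zbb}$, and let
$\{x_i\}_{i\in\Zbb}$ be indeterminates. For $w\in\Gr$ and $\nb=\sum n_i\alphab_i\in\Ab$, set
\begin{equation}
H^{\nb}:=\Delta(\nb)\,\tau_w\Big(\tb+\sum_in_i[x_i]\Big),\qquad
\Delta(\nb):=\prod_{i<j}(x_i-x_j)^{n_in_j},
\end{equation}
and, for $\lambda=(a_1,\dots,a_r|b_1,\dots,b_r)$,
\begin{equation}
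H^{\nb,\lambda}:=H^{\nb+\nu(\lambda)},\qquad
\nu(\lambda):=\sum_{i=1}^r(\alphab_{a_i}-\alphab_{b_i^*})
=\sum_{i\ge1}(\alphab_{\lambda_i-i}-\alphab_{-i}).
\label{eq:nu}
\end{equation}
Denote by $h^{\nb}$ and $h^{\nb,\lambda}$ their images under the specialization
\begin{equation}
x_{i-1}=y_i,\quad x_{-i}=-y_i\quad(i\ge1),\qquad \tb=\tb':=(t_1,0,t_3,0,\dots).
\label{eq:special}
\end{equation}
These lie in the integral domain $\RR$ obtained from $\Cbb[[\mathbf y,\tb']]$ by inverting
all nonzero elements of the form $y_i\pm y_j$. Let $\Bb\subset\Ab$ be the sublattice
generated by $\betab_i:=\alphab_{i-1}-\alphab_{-i}$, $i\ge1$.

The main result, Theorem \ref{thm:main}, is that \emph{for every $w\in\GrL$ and every
$\nb\in\Bb$, the assignment $\pi_\lambda\mapsto h^{\nb,\lambda}$ defines a homomorphism of
algebras $\mathcal S(\GrL)\to\RR$}. This is Theorem 5.6 of \cite{AHH2} without its hypothesis
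$\tau_w(\tb')\ne0$.

\subsection{Hyperdeterminantal and hexahedron relations}
\label{sec:recurrences}

For a function $f$ on $\Bb$, subscripts denote translations:
$f_i(\nb)=f(\nb+\betab_i)$, $f_{ij}=(f_i)_j$, and so on. Let $w\in\GrL$ and
$h(\nb):=h^{\nb}$. Corollary \ref{cor:kashaev} states that, for all $1\le i<j<k$,
\begin{equation}
\begin{aligned}
&h^2h_{ijk}^2+h_i^2h_{jk}^2+h_j^2h_{ik}^2+h_k^2h_{ij}^2
-2hh_{ijk}(h_ih_{jk}+h_jh_{ik}+h_kh_{ij})\\
&\quad-2(h_ih_jh_{ik}h_{jk}+h_ih_kh_{ij}h_{jk}+h_jh_kh_{ij}h_{ik})
+4hh_{ij}h_{ik}h_{jk}+4h_ih_jh_kh_{ijk}=0.
\end{aligned}
\label{eq:kashaev}
\end{equation}
Next define four functions of $\nb=m_1\betab_1+m_2\betab_2+m_3\betab_3$, with the signs
of \cite{AHH2}:
\begin{equation}
\begin{aligned}
\hc&:=(-1)^{m_1+m_2+m_3+m_1m_2+m_1m_3+m_2m_3}h^{\nb},&
\Xc&:=(-1)^{m_1+m_3+m_2m_3}h^{\nb,(1|2)},\\
\Yc&:=(-1)^{m_3+m_1m_3}h^{\nb,(0|2)},&
\Zc&:=(-1)^{m_2+m_3+m_1m_2}h^{\nb,(0|1)}.
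\end{aligned}
\label{eq:signs}
\end{equation}
Corollary \ref{cor:hexahedron} states that they solve the hexahedron
recurrence\footnote{The factor $\hc$ in the first term on the right of (\ref{eq:hexc}) is
missing in the arXiv version of \cite{AHH2}; homogeneity shows this to be a misprint.}
\begin{subequations}
\label{eq:hex}
\begin{align}
\hc\Xc\Xc_1&=\hc\hc_1\hc_{23}+\hc_1\hc_2\hc_3+\Xc\Yc\Zc,\label{eq:hexa}\\
\hc\Yc\Yc_2&=\hc\hc_2\hc_{13}+\hc_1\hc_2\hc_3+\Xc\Yc\Zc,\\
\hc\Zc\Zc_3&=\hc\hc_3\hc_{12}+\hc_1\hc_2\hc_3+\Xc\Yc\Zc,\label{eq:hexc}\\
\hc^2\Xc\Yc\Zc\,\hc_{123}&=(\Xc\Yc\Zc)^2
+\Xc\Yc\Zc\big(2\hc_1\hc_2\hc_3+\hc\hc_1\hc_{23}+\hc\hc_2\hc_{13}+\hc\hc_3\hc_{12}\big)\notag\\
&\quad+(\hc_1\hc_2+\hc\hc_{12})(\hc_1\hc_3+\hc\hc_{13})(\hc_2\hc_3+\hc\hc_{23}).
\label{eq:hexd}
\end{align}
\end{subequations}

\section{Lagrangian subspaces and transposition of partitions}
\label{sec:transposition}

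\begin{lemma}
\label{lem:transpose}
Let $\pi$ be a solution of the Pl\"ucker relations in a field $\Kbb\supset\Cbb$. Then $\pi$
satisfies the Lagrange relations if and only if there is an $\epsilon\in\Kbb$ such that
$\pi_{\lambda^T}=\epsilon\,\pi_\lambda$ for all $\lambda$.
\end{lemma}

\begin{proof}
Fix $N$, take $E_N$ over $\Kbb$, and write $\phi=\phi_N(\pi)$. Let $\sigma$ be the linear
involution of $\Lambda E_N$ given by $\sigma(e_S)=e_{S^\circ}$, where
$S^\circ:=\{i\mid -N\le i<N,\ i^*\notin S\}$. By (\ref{eq:maya}),
$\sigma(\phi)=\sum\pi_{\lambda^T}e_{L(\lambda)}$. It suffices to show that
\begin{equation}
\sigma(\phi)\in\Kbb\phi\iff\Omega_N\wedge\phi=0.
\label{eq:equiv}
\end{equation}
Indeed, if $\pi_\mu\neq0$, the factor of proportionality must be $\pi_{\mu^T}/\pi_\mu$ for
every large $N$. We may assume $\phi\ne0$, so that $\phi$ spans $\Lambda^NP$ for an
$N$-dimensional subspace $P\subset E_N$. We show that each side of (\ref{eq:equiv}) is
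equivalent to $P=P^\perp$.

Let $\iota_u$ be contraction with $\omega(u,\cdot)$. For any subspace $U$, the common kernel
of the $\iota_u$, $u\in U$, is $\Lambda(U^\perp)$. For $u\in E_N$ and $\psi\in\Lambda^NE_N$,
\begin{equation}
\iota_u\,\sigma(\psi)=\sigma(u\wedge\psi).
\label{eq:star}
\end{equation}
To check this, take $u=e_i$ and $\psi=e_S$. Both sides vanish if $i\in S$. Otherwise, let
$a$ be the number of elements of $S$ above $i$. The number of elements of $S^\circ$ above
$i^*$ is the number of indices below $i$ that are not in $S$, namely $(i+N)-(N-a)=i+a$.
So both sides equal $(-1)^ae_{S^\circ\setminus\{i^*\}}$.

Taking $\psi=\phi$ and $u\in P$ in (\ref{eq:star}) shows that $\sigma(\phi)$ spans
$\Lambda^N(P^\perp)$. Hence $\sigma(\phi)\in\Kbb\phi$ if and only if $P=P^\perp$.

Since $\iota_u\Omega_N=-u$, we have $\iota_u(\Omega_N\wedge\phi)=-u\wedge\phi$ for all
$u\in P^\perp$. If $\Omega_N\wedge\phi=0$, this gives $P^\perp\subset P$, and so
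$P=P^\perp$. If $P=P^\perp$, it gives $\Omega_N\wedge\phi\in\Lambda^{N+2}P=0$.
\end{proof}

\section{Pl\"ucker relations on the lattice $\Ab$}
\label{sec:KP}

Let $w\in\Gr$. For $\zb=(z_1,\dots,z_N)$, define the skew-symmetric series
\[
\zeta(\tb;\zb):=V(\zb)\,\tau_w(\tb+[\zb]).
\]
At $\tb=\ob$ this is just the generating function of the Pl\"ucker coordinates, which
accounts for the addition formulae.

\begin{lemma}
\label{lem:addition}
For $\ub=(u_1,\dots,u_{N-1})$ and $\vb=(v_1,\dots,v_{N+1})$,
\[
F_N(\tb;\ub;\vb):=\sum_{j=1}^{N+1}(-1)^j\,\zeta(\tb;\ub,v_j)\,
\zeta(\tb;v_1,\dots,\widehat{v_j},\dots,v_{N+1})=0.
\]
\end{lemma}

\begin{proof}
Expanding the determinants (\ref{eq:bialternant}) gives
\[
\zeta(\ob;\zb)=(-1)^{N(N-1)/2}\sum_{L_1,\dots,L_N\ge-N}
\tilde\pi_L(w)\,z_1^{L_1+N}\cdots z_N^{L_N+N}.
\]
The coefficient of $\prod_a u_a^{I_a+N}\prod_b v_b^{J_b+N}$ in $F_N(\ob;\ub;\vb)$ is therefore
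$Q_{I,J}(\pi(w))=0$. This proves the case $\tb=\ob$, for all $N$.

Now place new variables $\xib=(\xi_1,\dots,\xi_d)$ in front of both $\ub$ and $\vb$. The first
$d$ terms of the sum vanish by skew-symmetry, and the others have a common factor:
\[
0=F_{N+d}(\ob;\xib,\ub;\xib,\vb)
=(-1)^d\,V(\xib)^2\prod_{c,a}(\xi_c-u_a)\prod_{c,b}(\xi_c-v_b)\cdot F_N([\xib];\ub;\vb).
\]
Thus $F_N([\xib];\ub;\vb)=0$. The degree $d$ part of $F_N(\tb;\ub;\vb)$ is a polynomial in
$\ub,\vb,t_1,\dots,t_d$, and the first $d$ components of $[\xib]$ are algebraically
independent. So this part vanishes, for every $d$.
\end{proof}

The following is Theorem 4.8 of \cite{AHH2}.

\begin{proposition}
\label{prop:KP}
For all $w\in\Gr$ and $\nb\in\Ab$, the family $(H^{\nb,\lambda})_\lambda$ satisfies the
Pl\"ucker relations. Hence so does its specialization $(h^{\nb,\lambda})_\lambda$.
\end{proposition}

\begin{proof}
Fix $N$, and put $\mb:=\nb-\alphab_{-1}-\dots-\alphab_{-N}$ and
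$\mathbf s:=\tb+\sum m_i[x_i]$. For $L=L(\lambda)$, eq.~(\ref{eq:nu}) gives
$\nb+\nu(\lambda)=\mb+\alphab_{L_1}+\dots+\alphab_{L_N}$. Expanding the exponents in $\Delta$,
and writing $c_l:=\Delta(\mb+\alphab_l)/\Delta(\mb)$, we get
\[
H^{\nb,\lambda}=\Delta(\mb)\,c_{L_1}\cdots c_{L_N}\,\zeta(\mathbf s;x_{L_1},\dots,x_{L_N}).
\]
The right side is skew-symmetric in $L$, so it is the skew-symmetric extension of the family.
The value of $Q_{I,J}$ on the family is therefore
\[
\Delta(\mb)^2\prod_ac_{I_a}\prod_bc_{J_b}\cdot
F_N(\mathbf s;x_{I_1},\dots,x_{I_{N-1}};x_{J_1},\dots,x_{J_{N+1}})=0.\qedhere
\]
\end{proof}

\section{Reflection of the lattice and mappings to $\GrL$}
\label{sec:reflection}

Define a reflection $\nb\mapsto\nb^*$ of $\Ab$ by $\alphab_i\mapsto-\alphab_{i^*}$. It fixes
$\Bb$ pointwise and, by (\ref{eq:nu}), sends $\nu(\lambda)$ to $\nu(\lambda^T)$.

\begin{lemma}
\label{lem:reflection}
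For $w\in\GrL$, there is an $\epsilon\in\Cbb$ such that $h^{\nb^*}=\epsilon\,h^{\nb}$ for all
$\nb\in\Ab$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:transpose} over $\Cbb$ and eq.~(\ref{eq:schurT}) give
$\tau_w(\tilde\tb)=\epsilon\,\tau_w(\tb)$. Under the specialization (\ref{eq:special}) we have
$x_{i^*}=-x_i$. Reversing the signs of the even components fixes $\tb'$ and takes $[x_i]$ to
$-[-x_i]=-[x_{i^*}]$. It therefore takes the argument of $\tau_w$ in $h^{\nb}$ to the one in
$h^{\nb^*}$. Finally, $\Delta(\nb^*)=\Delta(\nb)$, because $(i,j)\mapsto(j^*,i^*)$ permutes
the pairs $i<j$ and $x_{j^*}-x_{i^*}=x_i-x_j$.
\end{proof}

\begin{theorem}
\label{thm:main}
For every $w\in\GrL$ and every $\nb\in\Bb$, there is a homomorphism of commutative algebras
\[
\Psi^{\nb}_w:\mathcal S(\GrL)\to\RR,\qquad \pi_\lambda\mapsto h^{\nb,\lambda}.
\]
\end{theorem}

\begin{proof}
The family $(h^{\nb,\lambda})_\lambda$ satisfies the Pl\"ucker relations by Proposition
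\ref{prop:KP}. Since $(\nb+\nu(\lambda))^*=\nb+\nu(\lambda^T)$, Lemma \ref{lem:reflection}
gives $h^{\nb,\lambda^T}=\epsilon\,h^{\nb,\lambda}$. By Lemma \ref{lem:transpose}, applied
over the fraction field of $\RR$, the family also satisfies the Lagrange relations.
\end{proof}

\section{Applications to the lattice recurrences}
\label{sec:applications}

\subsection{Nonvanishing of the evaluations}

In a footnote to their Theorem 5.6, the authors of \cite{AHH2} expect the condition
$\tau_w(\tb')\ne0$ to be automatic. As a statement about formal series, this is true for
every point of $\Gr$; it is the case $\nb=\ob$ of the next lemma.

\begin{lemma}
\label{lem:nonzero}
For all $w\in\Gr$ and $\nb\in\Ab$, both $H^{\nb}$ and $h^{\nb}$ are nonzero. Consequently
$\epsilon=1$ in Lemma \ref{lem:reflection}.
\end{lemma}

\begin{proof}
Let $d$ be the least weight of a partition with $\pi_\lambda(w)\ne0$. Suppose that two
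different partitions attain it, with $N$-tuples $L$ and $L'$ for some $N>d$. Let $l$ be the
largest index belonging to just one of them, say to $L$. Apply (\ref{eq:plucker}) with
$I=L\setminus\{l\}$ and $J=L'\cup\{l\}$. For each $l'\in L'$ we have $\tilde\pi_{I,l'}=0$:
either $l'\in I$, or $l'<l$ and the weight is less than $d$. What remains of the relation is
$\tilde\pi_L\tilde\pi_{L'}=0$, a contradiction.

So the partition of weight $d$ is unique and, by (\ref{eq:hook}), the monomial $t_1^d$ has a
nonzero coefficient in $\tau_w$. Neither translation by $\sum n_i[x_i]$ nor the
specialization (\ref{eq:special}) changes this coefficient. The last assertion follows from
$h^{\ob}=\epsilon h^{\ob}$.
\end{proof}

\subsection{Relations on an elementary cube}
\label{sec:cube}

For $a>a'\ge0$ and $b>b'\ge0$, the Pl\"ucker relations include the three-term relation
\begin{equation}
\pi_\emptyset\,\pi_{(a,a'|b,b')}=\pi_{(a|b)}\pi_{(a'|b')}-\pi_{(a|b')}\pi_{(a'|b)}.
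\label{eq:short}
\end{equation}
(Take $N>b$, $I=(K,b^*)$ and $J=(K,b'^*,a',a)$, where $K$ lists the remaining negative
indices $\ge-N$. Sorting the indices gives all three products the same sign.)

Let $w\in\GrL$. For $p,q\ge1$, define functions on $\Bb$ by
$f^{pq}(\nb):=h^{\nb,(p-1|q-1)}$. Then $f^{pp}=h_p$, and $f^{pq}=f^{qp}$ by Lemmas
\ref{lem:reflection} and \ref{lem:nonzero}. Fix $1\le i<j<k$ and put
\[
X:=f^{jk},\qquad Y:=f^{ki},\qquad Z:=f^{ij},\qquad D:=XYZ-h_ih_jh_k.
\]
Applying (\ref{eq:short}) to the family $(h^{\nb,\lambda})_\lambda$, with
$a,a',b,b'\in\{i-1,j-1,k-1\}$, gives
\begin{align}
X^2&=h_jh_k-hh_{jk},&Y^2&=h_ih_k-hh_{ik},&Z^2&=h_ih_j-hh_{ij},\label{eq:squares}\\
hX_i&=h_iX-YZ,&hY_j&=XZ-h_jY,&hZ_k&=h_kZ-XY.\label{eq:shifts}
\end{align}

\begin{lemma}
\label{lem:cube}
The following hold on $\Bb$:
\begin{gather}
-hXX_i=D+hh_ih_{jk},\qquad hYY_j=D+hh_jh_{ik},\qquad -hZZ_k=D+hh_kh_{ij},
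\label{eq:faces}\\
h^2h_{ijk}=2D+h(h_ih_{jk}+h_jh_{ik}+h_kh_{ij}).
\label{eq:top}
\end{gather}
\end{lemma}

\begin{proof}
For (\ref{eq:faces}), multiply the equations (\ref{eq:shifts}) by $X$, $Y$, $Z$ respectively
and use (\ref{eq:squares}). Translating the last equation of (\ref{eq:squares}) by
$\betab_k$ gives $h_kh_{ijk}=h_{ik}h_{jk}-Z_k^2$. Hence
\begin{align*}
h^2h_kh_{ijk}&=(h_ih_k-Y^2)(h_jh_k-X^2)-(h_kZ-XY)^2\\
&=h_k\big(h_ih_jh_k+2XYZ-h_iX^2-h_jY^2-h_kZ^2\big).
\end{align*}
Cancelling $h_k\neq0$ and substituting (\ref{eq:squares}) gives (\ref{eq:top}).
\end{proof}

\subsection{The Kenyon--Pemantle and Kashaev recurrences}

We now recover Corollary 6.6 and Proposition 6.8 of \cite{AHH2}.

\begin{corollary}
\label{cor:hexahedron}
For every $w\in\GrL$, the functions (\ref{eq:signs}) satisfy the hexahedron recurrence
(\ref{eq:hex}).
\end{corollary}

\begin{proof}
Take $(i,j,k)=(1,2,3)$ and write $\hc=\eta h$, where $\eta$ is the sign in (\ref{eq:signs}).
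From the exponents there, for distinct $p,q\in\{1,2,3\}$,
\begin{gather*}
\eta\,\eta_{pq}=-\eta_p\eta_q,\qquad \eta_1\eta_2\eta_3=-\eta,\qquad \eta_{123}=\eta,\\
\Xc\Yc\Zc=\eta XYZ,\qquad \Xc\Xc_1=-XX_1,\qquad \Yc\Yc_2=YY_2,\qquad \Zc\Zc_3=-ZZ_3.
\end{gather*}
So (\ref{eq:hexa})--(\ref{eq:hexc}) are the equations (\ref{eq:faces}) multiplied by $\eta$.
By (\ref{eq:squares}), the last term of (\ref{eq:hexd}) is
$(\eta_1\eta_2Z^2)(\eta_1\eta_3Y^2)(\eta_2\eta_3X^2)=(XYZ)^2$. So (\ref{eq:hexd}) is
(\ref{eq:top}) multiplied by $XYZ$.
\end{proof}

\begin{corollary}
\label{cor:kashaev}
For every $w\in\GrL$ and all $1\le i<j<k$, the function $h$ satisfies the hyperdeterminantal
relation (\ref{eq:kashaev}) on $\Bb$.
\end{corollary}

\begin{proof}
Eliminate $D$ between (\ref{eq:top}) and the last equation of (\ref{eq:faces}), and cancel
$h\ne0$:
\[
hh_{ijk}-h_ih_{jk}-h_jh_{ik}+h_kh_{ij}=-2ZZ_k.
\]
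Squaring, and using (\ref{eq:squares}) for $Z^2$ and its translate $Z_k^2$, gives
\[
(hh_{ijk}-h_ih_{jk}-h_jh_{ik}+h_kh_{ij})^2=4(h_ih_j-hh_{ij})(h_{ik}h_{jk}-h_kh_{ijk}),
\]
which expands to (\ref{eq:kashaev}).
\end{proof}

\begin{remark}
The conclusions of Theorem \ref{thm:main} and of both corollaries are polynomial identities
among the $h^{\nb}$. They persist at any complex values of the parameters for which the
denominators are nonzero and the series converge absolutely (for instance, when $\tau_w$ is
a polynomial), even if some $h^{\nb}$ vanish there.
\end{remark}

\begin{remark}
For a general $w\in\Gr$, the computation of Subsection \ref{sec:cube} applies to $H$ in place
of $h$, provided $f^{pq}$ and $f^{qp}$ are kept distinct. Let a bar denote the exchange
$f^{pq}\leftrightarrow f^{qp}$. The squares in (\ref{eq:squares}) become $X\bar X$,
$Y\bar Y$, $Z\bar Z$, and (\ref{eq:shifts}) becomes
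\[
H\bar X_i=H_i\bar X-YZ,\qquad H\bar Y_j=XZ-H_j\bar Y,\qquad H\bar Z_k=H_k\bar Z-XY,
\]
together with the barred equations. The proof of Lemma \ref{lem:cube} then gives
(\ref{eq:faces}) with $\bar X_i,\bar Y_j,\bar Z_k$ in place of $X_i,Y_j,Z_k$, the three
barred equations, and (\ref{eq:top}) with $D+\bar D$ in place of $2D$. After multiplying the
last by $XYZ$, these are the seven recurrences of \cite{AHH2}, Theorem 6.4.
\end{remark}

\end{document}
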